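\documentclass[11pt,onecolumn]{article}
\usepackage{times,amsmath,amssymb,amsthm,url}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\T}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\obd}{\overline{\boldsymbol\delta}{}}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{The configurations of a closed 1-form and Novikov theory:\\
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the configurations $\bd^\omega_r$ and $\bg^\omega_r$ which Burghelea attaches
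to a topological closed 1-form $\omega$ on a compact ANR, and his theorem that they count the
Novikov-Betti numbers and the zeros of a Morse form. As stated the theorem is false, already for
Morse forms on a surface of genus two. We show that $\bd^\omega_r$ is the one-sided jump of a
monotone integer-valued function, and that both counting formulae hold for the full jump. The
proof is short and needs no tameness hypothesis. It gives the original formulae in every case in
which they are true, in particular in degree of irrationality at most one.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we correct the main theorem of \cite{B1} and give a short proof of the corrected
statement. Fix a field $\kappa$. Let $\omega$ be a topological closed 1-form (TC1-form) on a
compact ANR $X$, with cohomology class $\xi$, period group $\Gamma\simeq\Z^k$ and lift
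$f:\tilde X\to\R$. The definitions are recalled in Section \ref{S2}. Theorem 1.1 of \cite{B1}
asserts that, for $\omega$ weakly tame, $\bd^\omega_r$ and $\bg^\omega_r$ are supported in the set
$CR(\omega)$ of differences of critical values, and that
\begin{equation}\tag{A}\label{A}
\sum_s\bd^\omega_r(s)=\beta^N_r(X;\xi).
\end{equation}
For a Morse form on a closed manifold, with $c_r(\omega)$ zeros of index $r$, it also asserts
\begin{equation}\tag{B}\label{B}
c_r(\omega)=\sum_s\bd^\omega_r(s)+\sum_{s>0}\bg^\omega_r(s)+\sum_{s>0}\bg^\omega_{r-1}(s)
+\lambda^\omega_{r-1},
\end{equation}
where the last term vanishes under an injectivity hypothesis, which has since been proved in
\cite{B2}.

\emph{Both \eqref{A} and \eqref{B} have counterexamples with $k=2$, so the theorem cannot be
proved exactly as stated.} To describe the correction, let $\I_a$ and $\I^b$ be the images in
$H=H_r(\tilde X)$ of the homology of $\{f\le a\}$ and of $\{f\ge b\}$. Consider the
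$\kappa[\Gamma]$-submodules
\[
F_s:=\sum_{a\in\R}\I_a\cap\I^{a+s},\qquad F_{s-}:=\bigcap_{t<s}F_t,\qquad
F_{s+}:=\bigcup_{t>s}F_t ,
\]
which decrease as $s$ grows. It turns out that $\bd^\omega_r(s)=\rank F_s/F_{s+}$
(Proposition \ref{Pdelta}). So $\bd^\omega_r$ records the jump of $\rank F_s$ on one side of $s$
only. The full jump is
\[
\boxed{\obd^\omega_r(s):=\rank F_{s-}/F_{s+}.}
\]

\begin{theorem}\label{T1}\
\begin{enumerate}
\item For every TC1-form $\omega$ on a compact ANR, tame or not, $\bd^\omega_r\le\obd^\omega_r$ and
\[
\sum_s\obd^\omega_r(s)=\beta^N_r(X;\xi).
\]
The supports of $\bd^\omega_r$ and $\bg^\omega_r$ lie in $CR(\omega)$.
\item For a Morse form $\omega$ on a closed smooth manifold and every $r$, one has
$\lambda^\omega_r=0$ and
\[
c_r(\omega)=\sum_s\obd^\omega_r(s)+\sum_{s>0}\bg^\omega_r(s)+\sum_{s>0}\bg^\omega_{r-1}(s).
\]
\item If $\omega$ is weakly tame and $k\le1$, then $\obd^\omega_r=\bd^\omega_r$.
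\end{enumerate}
\end{theorem}

Here $\bg^\omega_r$ and $\lambda^\omega_r$ are exactly those of \cite{B1}. No true case of
\eqref{A} or \eqref{B} is lost. If either holds for some $\omega$ and $r$, then Items 1 and 2
force $\bd^\omega_r=\obd^\omega_r$, and the formulae above are the original ones.

The second theorem shows that the correction is necessary.

\begin{theorem}\label{T2}\
\begin{enumerate}
\item The wedge of two 2-tori carries a tame TC1-form with $k=2$, $\bd^\omega_1=0$ and
$\beta^N_1=1$.
\item If \eqref{A} holds, then $H_r(\tilde X)$ modulo torsion is a free $\kappa[\Gamma]$-module.
\item The closed orientable surface of genus two has a cohomology class with $k=2$ in which every
Morse form violates both \eqref{A} and \eqref{B} for $r=1$.
\end{enumerate}
\end{theorem}

Item 1 is a direct computation from the definitions and can be read right after Section \ref{S2}.
The Appendix shows that for $k=3$ the support of $\obd^\omega_r$ need not lie in $CR(\omega)$.

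The first formula of Theorem \ref{T1} is a telescoping sum, and the second is the universal
coefficient theorem over a valuation ring. These two arguments replace the two calculi of boxes,
the splittings, the comparison of two kinds of Novikov-Betti numbers and the injectivity
hypothesis used in \cite{B1}. No result of \cite{B1} or \cite{B2} enters the proof of
Theorem \ref{T1}.

The following ideas come from earlier work.
\begin{enumerate}
\item The filtration $F_s$ appears, up to a sign, in Burghelea's announcement \cite{B0}. For
$k\le1$ the configurations go back to Burghelea and Haller \cite{BH}.
\item The points of $\obd^\omega_r$ are an analogue, in singular homology, of Usher's \emph{gaps}
\cite{U}. Usher also observed that for dense $\Gamma$ the module structure of the homology can
obstruct the existence of his doubly-orthogonal bases. Item 2 of Theorem \ref{T2} is in the same
spirit.
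\item Proposition \ref{PF} adapts the proof that the classes movable to infinity are the torsion
classes, see Farber and Sch\"utz \cite{FS}. Its two devices, iterating $x\equiv qx$ and testing
against a linear functional, are also used in \cite{B2}.
\item Reading bar lengths from a diagonal form over a Novikov ring is due to Fukaya, Oh, Ohta and
Ono \cite{FOOO} and to Usher and Zhang \cite{UZ}. Localizing instead of completing follows
Farber \cite{F}. Here both are applied to the singular chains of the sublevel sets, so that no
Novikov complex has to be constructed.
\end{enumerate}

\section{Closed 1-forms, tameness and notation}\label{S2}

Homology is singular, with coefficients in $\kappa$. One can work one component at a time, so let
$X$ be connected. The class $\xi$ determines the group $\Gamma=\xi(H_1(X;\Z))\subset\R$ and a
principal $\Gamma$-covering $\tilde X\to X$. A \emph{TC1-form} in this class is given by a
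continuous $f:\tilde X\to\R$, its \emph{lift}, with $f(gx)=f(x)+g$ for $g\in\Gamma$. The lift is
determined up to a constant. The ring $\Lambda=\kappa[\Gamma]$ is a Noetherian domain, and
$\beta^N_r(X;\xi)=\rank_\Lambda H_r(\tilde X)$. We regard the support of an element of $\Lambda$
as a finite subset of $\R$.

Write $\tilde X_a,\tilde X_{<a},\tilde X^a,\tilde X^{>a}$ for the sets where $f\le a$, $f<a$,
$f\ge a$, $f>a$. Write $\I_a,\I_{<a},\I^a,\I^{>a}$ for the images of their $r$-th homology in $H$.
Since chains have compact support, $\I_{<a}=\bigcup_{c<a}\I_c$, $\I^{>a}=\bigcup_{c>a}\I^c$ and
$H=\bigcup_a\I_a=\bigcup_a\I^a$.

The value $a$ is \emph{critical} if $H_*(\tilde X_a,\tilde X_{<a})$ or
$H_*(\tilde X^a,\tilde X^{>a})$ is nonzero. The form is \emph{weakly tame} if these spaces are
finite dimensional in each degree, the critical values are countable, and the preimage under $f$
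of every closed interval is an ANR. It is \emph{tame} if moreover the critical values form
finitely many $\Gamma$-orbits. Morse forms are tame.

Let $\T_r(a,b)=\ker(H_r(\tilde X_a)\to H_r(\tilde X_b))$, and define $\T_r(<a,b)$ and
$\T_r(a,<b)$ in the same way. With $i$ induced by $\tilde X_{<a}\subset\tilde X_a$, put
\[
\hat\delta^f_r(a,b)=\frac{\I_a\cap\I^b}{\I_{<a}\cap\I^b+\I_a\cap\I^{>b}},\qquad
\hat\gamma^f_r(a,b)=\frac{\T_r(a,b)}{i\,\T_r(<a,b)+\T_r(a,<b)}\quad(a<b),
\]
\[
\hat\lambda^f_r(a)=\img\Big(\varprojlim_{t\to-\infty}\T_r(t,a)\to\T_r(<a,a)\Big).
\]
The notation $a\in\R/\Gamma$ means that $a$ runs over a set of representatives. The invariants of
\cite{B1} are
\[
\bd^\omega_r(s)=\!\sum_{a\in\R/\Gamma}\!\dim\hat\delta^f_r(a,a+s),\quad
\bg^\omega_r(s)=\!\sum_{a\in\R/\Gamma}\!\dim\hat\gamma^f_r(a,a+s),\quad
\lambda^\omega_r=\!\sum_{a\in\R/\Gamma}\!\dim\hat\lambda^f_r(a).
\]
In \cite{B1} the sums run over critical $a$ only. The other terms are zero, because $i$ is an
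isomorphism when $a$ is not critical.

\section{Topology}

\subsection{The filtration $F_s$}

Let $\omega$ be any TC1-form, and let $H_\tors$ be the torsion submodule of $H$.

\begin{proposition}\label{PF}\
\begin{enumerate}
\item The module $H/F_s$ is torsion free for every $s$.
\item There are only finitely many distinct $F_s$. One has $F_s=H$ for $s\ll0$ and
$F_s=H_\tors$ for $s\gg0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item 1. Suppose $px\in F_s$ with $0\ne p\in\Lambda$. After multiplying by a unit, $p=1-q$ with $q$
supported in $(-\infty,0)$. Choose $b$ with $x\in\I^b$, and then $n$ so large that
$q^nx\in\I_{b-s}$. Since $p$ divides $1-q^n$, we have $x-q^nx\in F_s$. Each summand
$\I_a\cap\I^{a+s}$ of $F_s$ lies in $\I_{b-s}$ or in $\I^b$. Hence $x=u+v$ with $u\in\I_{b-s}$ and
$v\in F_s\cap\I^b$. Then $u=x-v\in\I_{b-s}\cap\I^b\subset F_s$, so $x\in F_s$.

Item 2. A compact ANR is homotopy equivalent to a finite simplicial complex $K$ \cite{West}. So
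$H$ is the homology of the complex $C_*(\tilde K)$ of finitely generated free $\Lambda$-modules.
It is therefore finitely generated, which gives $F_s=H$ for $s\ll0$. By Item 1 every $F_s$
contains $H_\tors$, and two of the $F_s$ with the same rank are equal. It remains to show that a
non-torsion class $x$ lies outside some $F_s$.

Take one lift of each $r$-simplex of $K$ as a basis of $C_r(\tilde K)$. There is a constant $D$
such that each class in $\I_a$ has a representative with coordinates supported in
$(-\infty,a+D]$, and each class in $\I^b$ has one with coordinates supported in $[b-D,\infty)$.
Indeed, the pull-back to $\tilde X$ of an equivariant function on $\tilde K$ differs from $f$ by a
bounded amount, and a singular cycle in $\tilde K$ is homologous to a simplicial cycle in the
smallest subcomplex containing it.

By linear algebra over the fraction field of $\Lambda$, and after clearing denominators, there is
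a $\Lambda$-linear map $\psi:C_r(\tilde K)\to\Lambda$ which kills the boundaries and has
$\psi(x)\ne0$. For a constant $D'$ depending only on $D$ and $\psi$, the elements of
$\psi(\I_a\cap\I^{a+s})$ are supported in $[a+s-D',a+D']$. So for $s>2D'$ we have $\psi(F_s)=0$
and $x\notin F_s$.
\end{proof}

\subsection{The homology of all sublevel sets as one module}

In the group algebra of $\R$ over $\kappa$, with basis $\tau^s$, let $A$ be the span of the
$\tau^s$ with $s\ge0$ and let $\m$ be the span of those with $s>0$. Let $O=A_\m$ be the
localization of $A$ at this maximal ideal, and let $L$ be its fraction field.

Every nonzero element of $O$ is a unit times some $\tau^s$, so $O$ is a valuation ring. In a
nonzero finite matrix over $O$ some entry divides all the others. Clearing its row and column and
repeating, one diagonalizes the matrix. Kernels of such matrices are therefore free of finite
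rank, and we obtain the following.

\begin{obs}\label{OS}
A complex of finitely generated free $O$-modules has finitely presented homology. A finitely
presented $O$-module is a finite direct sum of modules $O$ and $O/(\tau^l)$ with $l>0$.
\end{obs}

Identify the singular chain complexes $S_*(\tilde X_a)$ and $S_*(\tilde X_{a+g})$ by the deck
transformation $g$, and put
\[
C:=\bigoplus_{a\in\R/\Gamma}S_*(\tilde X_a),\qquad
\boxed{P_r:=H_r(C)=\bigoplus_{a\in\R/\Gamma}H_r(\tilde X_a).}
\]
These are $A$-modules, with $\tau^s$ acting by the inclusions $\tilde X_a\subset\tilde X_{a+s}$.
A $\kappa$-basis of $C$ consists of the $\Gamma$-orbits of pairs $(\sigma,a)$, where $\sigma$ is a
singular simplex of $\tilde X$ and $a\ge\max f\sigma$. So $C$ is free over $A$ on the orbits with
$a=\max f\sigma$, and
\begin{equation}\label{EC}
C\otimes_A\kappa=\bigoplus_{a\in\R/\Gamma}S_*(\tilde X_a,\tilde X_{<a}),\qquad
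C\otimes_AL=S_*(\tilde X)\otimes_\Lambda L .
\end{equation}
In the second formula $\Lambda$ embeds in $L$ by $g\mapsto\tau^{-g}$, and $(\sigma,a)$ corresponds
to $\sigma\otimes\tau^a$.

\begin{proposition}\label{PM}
Let $\omega$ be a Morse form on a closed manifold $M^n$, and write $\beta_r=\beta^N_r(M;\xi)$.
\begin{enumerate}
\item $\dim_\kappa H_r(C\otimes_A\kappa)=c_r(\omega)$.
\item There are finitely many numbers $l_{r,1},\dots,l_{r,n_r}>0$ such that
\[
P_r\otimes_AO\simeq O^{\beta_r}\oplus\bigoplus_{j=1}^{n_r}O/(\tau^{l_{r,j}}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi_t$ be the flow of $-\operatorname{grad}\omega$ for some Riemannian metric, and let
$\varphi=\varphi_1$. A map and its lift to the coverings are denoted by the same letter.

Item 1. Let $Z_a$ be the discrete set of critical points of $f$ at level $a$. The flow shows that
$\tilde M_{<a}\subset\tilde M_a\setminus Z_a$ is a homotopy equivalence. By excision,
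$H_*(\tilde M_a,\tilde M_{<a})$ is then the sum of the local homologies of $\tilde M_a$ at the
points of $Z_a$. By the Morse lemma, near a point of index $j$ the set $\tilde M_a$ is the cone
$\{|y|\le|x|\}\subset\R^j\times\R^{n-j}$. Shrinking $y$ to $0$ identifies its local homology with
$H_*(\R^j,\R^j\setminus0)$. Each zero of $\omega$ has exactly one lift whose level is among the
chosen representatives, so \eqref{EC} gives the claim.

Item 2. It suffices to prove that $P_r\otimes O$ is finitely presented. Observation \ref{OS} then
gives the decomposition, and the second formula in \eqref{EC} shows that there are $\beta_r$ free
summands. We exhibit $P_r$ as a direct summand of the corresponding module for a piecewise linear
function.

\emph{A piecewise linear approximation.} Let $Z\subset M$ be the set of zeros. The function
\[
d=\min(f-f\varphi,\ f\varphi^{-1}-f)\ge0
\]
descends to $M$ and is positive off $Z$. Near $p\in Z$ replace Morse coordinates $x_i$ by the
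topological chart $u_i=x_i|x_i|$, in which $f=\mathrm{const}+\sum\pm|u_i|$. Embed $M$
topologically in some $\R^N$ so that the first $n$ coordinates $z_1,\dots,z_n$ agree near each
zero with $u_1,\dots,u_n$. To do so, add $n$ continuous functions to any embedding.

On small disjoint closed balls $B_p\subset\R^N$ centered at the zeros, put
$\rho(z)=u^{-1}(z_1,\dots,z_n)$. This is the identity on $M\cap B_p$. Since $M$ is an ANR, $\rho$
extends to a retraction onto $M$ of an open neighborhood $W$ of $M\cup\bigcup B_p$. Let $U$ be the
union of the concentric open balls of half the radius. The set $\rho^{-1}(Z)\setminus U$ is closed
in $W$ and misses $M$, so it misses some compact polyhedron $Q$ with $M\subset Q\subset W$. Hence
$d\rho\ge\epsilon$ on $Q\setminus U$ for some $\epsilon>0$.

Let $\tilde Q\supset\tilde M$ be the pull-back of the covering by $\rho$. Triangulate $Q$ linearly
so that none of $z_1,\dots,z_n$ changes sign on a simplex. Subdivide until each simplex meeting
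$U$ lies in some $B_p$, and $f\rho$ varies by less than $\epsilon$ on each simplex of $\tilde Q$.
Let $h:\tilde Q\to\R$ be linear on simplices and equal to $f\rho$ at the vertices. It is
equivariant. On a simplex over $B_p$ the function $f\rho=\mathrm{const}+\sum\pm|z_i|$ is already
linear, so $h=f\rho$ over $U$. Therefore
\[
|h-f\rho|\le d\rho\quad\text{on all of }\tilde Q .
\]

\emph{Comparison of the sublevel sets.} By the definition of $d$, this inequality gives
$h\varphi\le f$ on $\tilde M$ and $f\varphi\rho\le h$ on $\tilde Q$. With
$\tilde Q_a=\{h\le a\}$, the equivariant maps $\varphi$ and $\varphi\rho$ thus restrict for every
$a$ to maps
\[
\tilde M_a\xrightarrow{\ \varphi\ }\tilde Q_a\xrightarrow{\ \varphi\rho\ }\tilde M_a .
\]
The composite is $\varphi_2$, which is homotopic to the identity of $\tilde M_a$. So $P_r$ is a
direct summand of the $A$-module $P'_r=\bigoplus_{a\in\R/\Gamma}H_r(\tilde Q_a)$.

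The set $\tilde Q_a$ deformation retracts, along straight lines in each simplex, onto the full
subcomplex on the vertices with $h\le a$. So $P'_r$ is computed by the analogue of $C$ built from
the simplicial chains of these subcomplexes. That complex is free over $A$, with one generator for
each simplex of $Q$. By Observation \ref{OS} and the exactness of localization, $P'_r\otimes O$ is
finitely presented. Hence so is its direct summand $P_r\otimes O$.
\end{proof}

\section{The spaces $\hat\delta^f_r$ and $\hat\gamma^f_r$}

\subsection{The spaces $\hat\delta^f_r$ and the filtration}

\begin{proposition}\label{Pdelta}
For every TC1-form, $F_s/F_{s+}\simeq\bigoplus_{a\in\R}\hat\delta^f_r(a,a+s)$. This is a free
$\Lambda$-module of rank $\bd^\omega_r(s)$.
\end{proposition}

\begin{proof}
The denominator of $\hat\delta^f_r(a,a+s)$ lies in $F_{s+}$, so addition defines a
$\Lambda$-linear surjection from the direct sum onto $F_s/F_{s+}$. To see that it is injective,
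suppose a finite sum $\sum_cx_c$, with $x_c\in\I_c\cap\I^{c+s}$, lies in $F_{s+}$. Fix $a$ and put
$b=a+s$. Then $x_a$ is a sum of elements of spaces $\I_c\cap\I^e$ with $e-c\ge s$ and
$(c,e)\ne(a,b)$. Each such pair has $c<a$ or $e>b$. So $x_a=u+v$ with $u\in\I_{<a}$ and
$v\in\I^{>b}$. Since $u=x_a-v\in\I^b$ and $v=x_a-u\in\I_a$, the class of $x_a$ in
$\hat\delta^f_r(a,b)$ is zero. The last assertion holds because $\Gamma$ permutes the summands
freely.
\end{proof}

\subsection{The spaces $\hat\gamma^f_r$ and the module $P_r$}

\begin{proposition}\label{Pgamma}
For a Morse form, $\bg^\omega_r(s)$ is the number of $j$ with $l_{r,j}=s$, and
$\lambda^\omega_r=0$.
\end{proposition}

\begin{proof}
For an $A$-module $P$ and $s>0$, let $P[s]$ be the kernel of $\tau^s$, and put
\[
G_s(P)=P[s]\Big/\Big(P[s]\cap\m P+\bigcup_{0<t<s}P[t]\Big).
\]
For $P=P_r$ the three modules in this formula are the direct sums over $a\in\R/\Gamma$ of
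$\T_r(a,a+s)$, of $i\,\T_r(<a,a+s)$ and of $\T_r(a,<a+s)$. So $\dim G_s(P_r)=\bg^\omega_r(s)$.

The module $G_s(P)$ is killed by $\m$, so localization at $\m$ does not change it. Localization
commutes with kernels, quotients, sums and finite intersections. Hence
$G_s(P_r)=G_s(P_r\otimes O)$. Now $G_s$ is additive and $G_s(O)=0$. For $P=O/(\tau^l)$ there are
three cases. If $s<l$, then $P[s]\subset\m P$ and $G_s(P)=0$. If $s>l$, then $P[l]=P$ and
$G_s(P)=0$. If $s=l$, then $G_s(P)=P/\m P=\kappa$. This proves the first claim.

For the second, choose $s>l>0$ with $l\ge l_{r,j}$ for all $j$. An element
$x\in\hat\lambda^f_r(a)$ is the image of some $y\in\T_r(a-s,a)\subset P_r[s]$. The torsion of
$P_r\otimes O$ is killed by $\tau^l$, so $(1-q)\tau^ly=0$ in $P_r$ for some $q\in\m$. For large
$\nu$ the power $q^\nu$ is divisible by $\tau^s$, and then $\tau^ly=q^\nu\tau^ly=0$. Thus $y$ dies
in $\tilde M_{a-s+l}\subset\tilde M_{<a}$, and $x=0$.
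\end{proof}

\section{The configurations $\bd^\omega_r$, $\obd^\omega_r$ and $\bg^\omega_r$}

\subsection{Derivation of Theorem \ref{T1}}

\begin{proof}[Item 1]
By Proposition \ref{PF}, $s\mapsto\rank F_s$ is a nonincreasing step function which goes from
$\beta^N_r(X;\xi)$ to $0$. So its jumps $\obd^\omega_r(s)$ add up to $\beta^N_r(X;\xi)$. Since
$F_s\subset F_{s-}$, Proposition \ref{Pdelta} gives $\bd^\omega_r\le\obd^\omega_r$.

If $a$ or $b$ is not critical, then in each of $\hat\delta^f_r(a,b)$ and $\hat\gamma^f_r(a,b)$ one
term of the denominator equals the numerator. This proves the statement about the supports.
\end{proof}

\begin{proof}[Item 2]
The universal coefficient theorem holds for any complex of flat modules whose modules of
boundaries are flat \cite[Theorem 3.6.1]{Wei}. It applies to $C\otimes_AO$, because torsion free
modules over a valuation ring are flat. It gives the exact sequence
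\[
0\to(P_r\otimes_AO)\otimes_O\kappa\to H_r(C\otimes_A\kappa)\to
\Tor_1^O(P_{r-1}\otimes_AO,\kappa)\to0 .
\]
For $P=O/(\tau^l)$ both $P\otimes_O\kappa$ and $\Tor^O_1(P,\kappa)$ are one dimensional. So
Proposition \ref{PM} yields
\[
c_r(\omega)=\beta_r+n_r+n_{r-1}.
\]
Here $\beta_r=\sum_s\obd^\omega_r(s)$ by Item 1, while $n_r=\sum_{s>0}\bg^\omega_r(s)$ and
$\lambda^\omega_r=0$ by Proposition \ref{Pgamma}.
\end{proof}

\begin{proof}[Item 3]
If a closed subset of an ANR is itself an ANR, then some neighborhood of it can be deformed into
it within the ambient space \cite[Chapter IV]{Hu}. For $k\le1$ the map $f$ is proper, so every
neighborhood of $\tilde X_a$ contains some $\tilde X_{a+\epsilon}$, and every neighborhood of
$\tilde X^b$ contains some $\tilde X^{b-\epsilon}$. Fix $s$. For each $a$ there is therefore an
$\epsilon_a\in(0,1)$ with $\I_{a+\epsilon_a}=\I_a$ and $\I^{a+s-2\epsilon_a}=\I^{a+s}$. It follows
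that
\[
\I_c\cap\I^{c+s-\epsilon}\subset F_s\qquad\text{whenever }|c-a|<\epsilon_a\text{ and }
0<\epsilon\le\epsilon_a .
\]
To generate the modules $F_{s-\epsilon}$, $0<\epsilon<1$, one only needs $c$ in a fixed compact
interval. For $k=1$ this follows from periodicity. For $k=0$ it holds because the intersection is
zero unless $\min f\le c\le\max f-s+1$. Covering this interval by finitely many intervals
$|c-a|<\epsilon_a$, we get $F_{s-\epsilon}=F_s$ for small $\epsilon$. So $F_{s-}=F_s$, and
Proposition \ref{Pdelta} gives $\obd^\omega_r(s)=\bd^\omega_r(s)$.
\end{proof}

\subsection{Derivation of Theorem \ref{T2}}

Let $\omega_0=dx+\sqrt2\,dy$ on $T^2=\R^2/\Z^2$. Its period group $\Gamma=\Z+\sqrt2\,\Z$ is dense
in $\R$, and $x+\sqrt2\,y$ identifies $\Z^2$ with $\Gamma$. Let $\mathfrak a\subset\Lambda$ be the
ideal of elements whose coefficients add up to zero. It has rank one.

\begin{proof}[Item 1]
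Let $X=T^2\vee T^2$, with $\omega_0$ on each torus. Then $\tilde X$ consists of two planes glued
along $\Z^2$, and $\tilde X_a$ consists of two half-planes glued along the lattice points they
contain. The Mayer--Vietoris sequence gives $H_1(\tilde X)=\mathfrak a$, so $\beta^N_1=1$. It also
identifies the first homology of $\tilde X_a,\tilde X_{<a},\tilde X^b,\tilde X^{>b}$ with the
elements of $\mathfrak a$ supported in $(-\infty,a]$, $(-\infty,a)$, $[b,\infty)$, $(b,\infty)$.
These four sets have no other reduced homology. So the critical values form the single orbit
$\Gamma$, and the relative homologies have dimension at most one. Preimages of closed intervals
are locally finite polyhedra. The form is therefore tame.

Now $\I_a\cap\I^b$ consists of the elements of $\mathfrak a$ supported in $[b,a]$. If $b\ge a$, it
is zero. If $b<a$, choose $c\in\Gamma$ with $b<c<a$. Then $\I_a\cap\I^b$ is spanned by the
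differences of basis elements $[g]-[c]$ with $g\in\Gamma\cap[b,a]$. Such a difference lies in
$\I_{<a}\cap\I^b$ if $g<a$, and in $\I_a\cap\I^{>b}$ if $g=a$. Hence $\hat\delta^f_1(a,b)=0$ for
all $a$ and $b$.
\end{proof}

In this example $F_s=\mathfrak a$ for $s<0$ and $F_s=0$ for $s\ge0$, so $\obd^\omega_1(0)=1$. The
example also locates the gap in \cite{B1}. The proof of Proposition 4.4, Item 2, there takes the
image of $\I_a\cap\I^b$ in $\I_a/\I_{<a}$ to be constant in $b$ on intervals closed on the right.
Here, for $a\in\Gamma$, that image is nonzero exactly when $b<a$.

\begin{proof}[Item 2]
Let $X$ and $\omega$ be arbitrary. If \eqref{A} holds, then $\bd^\omega_r=\obd^\omega_r$ by
Theorem \ref{T1}, so $F_s$ and $F_{s-}$ have the same rank for every $s$. They are then equal,
because $H/F_s$ is torsion free. The successive quotients of the finite chain formed by the $F_s$,
from $H$ down to $H_\tors$, are thus of the form $F_s/F_{s+}$. These are free by Proposition
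\ref{Pdelta}, so $H/H_\tors$ is free.
\end{proof}

\begin{proof}[Item 3]
Let $Y$ be $T^2$ with an open disc removed, and let $M$ be the double of $Y$. Let $\xi$ be the
pull-back of $[\omega_0]$ by the folding retraction $M\to Y$. Then $\tilde M$ is the double of
$\tilde Y$, a plane with one hole for each lattice point. The retraction and excision give
\[
H_1(\tilde M)\simeq H_1(\tilde Y)\oplus H_1(\tilde Y,\partial\tilde Y)
\simeq\Lambda\oplus\mathfrak a .
\]
This module is torsion free of rank $2$. It is not free, because its reduction modulo
$\mathfrak a$ has dimension $1+\dim\mathfrak a/\mathfrak a^2=3$. By Item 2, every form in the
class $\xi$ has $\sum_s\bd^\omega_1(s)\ne\beta^N_1$. For a Morse form, Item 2 of Theorem \ref{T1}
shows that \eqref{B} is equivalent to \eqref{A}, so it fails as well.
\end{proof}

\section{Appendix: the support of $\obd^\omega_r$}

The following tame example shows that the statement about supports in Theorem \ref{T1} does not
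extend to $\obd^\omega_r$. It uses the fully subtractive algorithm, as in the study of the
critical thickness of discrete planes \cite{BJJP}.

Let $X$ be a wedge of three circles, and let $\omega$ be linear on each, with rationally
independent positive periods $\alpha=(\alpha_1,\alpha_2,\alpha_3)$. Then $\tilde X$ is the graph
with vertex set $\Gamma$ and edges from $g$ to $g+\alpha_i$, and $CR(\omega)=\Gamma$. Let
$w(\alpha)$ be the infimum of $\max f-\min f$ over the supports of the nonzero simplicial
1-cycles. For $r=1$ the torsion free module $F_s$ is nonzero when $s<-w(\alpha)$ and zero when
$s>-w(\alpha)$. So $\obd^\omega_1(-w(\alpha))>0$.

Suppose $\alpha_1$ is the smallest period, and consider the full subgraph on $\Gamma\cap[b,a]$.
Slide the upper end of each $\alpha_2$-edge and each $\alpha_3$-edge down the $\alpha_1$-edge that
ends there. The vertices above $a-\alpha_1$ now have valence at most one, and we delete them.
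Neither step changes $H_1$. What remains is the full subgraph on $\Gamma\cap[b,a-\alpha_1]$ for
the periods $\alpha'=(\alpha_2-\alpha_1,\alpha_3-\alpha_1,\alpha_1)$. Hence
$w(\alpha)=\alpha_1+w(\alpha')$.

Let $\eta\in(0,1)$ be the cubic irrational with $\eta+\eta^2+\eta^3=1$, and take
$\alpha=(1,1+\eta,1+\eta+\eta^2)$. Then $\alpha'=\eta\alpha$, so
\[
w(\alpha)=\frac1{1-\eta}=\frac{\alpha_1+\alpha_2+\alpha_3}2\notin\Gamma=CR(\omega).
\]

\begin{thebibliography}{99}
\bibitem{BJJP} V. Berth\'e, D. Jamet, T. Jolivet, X. Proven\c{c}al, \emph{Critical connectedness
of thin arithmetical discrete planes}, arXiv:1312.7820.
\bibitem{B0} D. Burghelea, \emph{Barcodes for closed one form -- an alternative to Novikov
theory}, arXiv:1806.00515.
\bibitem{B1} D. Burghelea, \emph{Alternative to Morse--Novikov theory for a closed 1-form. I},
Eur. J. Math. 6 (2020), 713--750; errata, 8 (2022), 426. Statements are quoted from the revised
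version of arXiv:1903.00240.
\bibitem{B2} D. Burghelea, \emph{Note on the algebraic topology of a pair
$(X,\xi\in H^1(X;\R))$}, arXiv:2612.49362.
\bibitem{BH} D. Burghelea, S. Haller, \emph{Topology of angle valued maps, bar codes and Jordan
blocks}, arXiv:1303.4328.
\bibitem{F} M. Farber, \emph{Topology of closed one-forms}, Math. Surveys Monogr. 108, AMS, 2004.
\bibitem{FS} M. Farber, D. Sch\"utz, \emph{Moving homology classes to infinity}, Forum Math. 19
(2007), 281--296.
\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, \emph{Lagrangian intersection Floer theory:
anomaly and obstruction}, AMS/IP, 2009.
\bibitem{Hu} S.-T. Hu, \emph{Theory of retracts}, Wayne State University Press, 1965.
\bibitem{U} M. Usher, \emph{Abstract interlevel persistence for Morse-Novikov and Floer theory},
arXiv:2302.14342.
\bibitem{UZ} M. Usher, J. Zhang, \emph{Persistent homology and Floer--Novikov theory}, Geom.
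Topol. 20 (2016), 3333--3430.
\bibitem{Wei} C. Weibel, \emph{An introduction to homological algebra}, Cambridge University
Press, 1994.
\bibitem{West} J. West, \emph{Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture
of Borsuk}, Ann. of Math. 106 (1977), 1--18.
\end{thebibliography}
\end{document}
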